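# A short proof of the Fayad–Saprykina theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fayad and Saprykina proved that weak mixing is generic in the closure of the conjugates of any Liouville element of a volume-preserving circle action. We give a short proof, the same in all dimensions. By Baire's theorem, an eigenfunction of a generic map is an approximate eigenfunction of all nearby maps. One explicit perturbation, supported near a single orbit, shows that a function with this property near the rotation is almost constant locally. Connectedness finishes the proof.

## 1. The theorem and what is new

Let $M$ be a connected smooth manifold of dimension $m\ge2$, possibly with boundary, and let $\mu$ be a smooth volume with $\mu(M)=1$. Let $(S_t)_{t\in\mathbb T}$, where $\mathbb T=\mathbb R/\mathbb Z$, be a nontrivial smooth action preserving $\mu$. The group $\mathrm{Diff}^\infty(M,\mu)$ carries the $C^\infty$ topology, which is completely metrizable. The usual setting is compact $M$; otherwise we use $C^\infty$ convergence on compact sets.

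A map $f$ is *weakly mixing* if every measurable $\psi:M\to\mathbb C$ with $\psi\circ f=\lambda\psi$ for some $\lambda\in\mathbb C$ is constant almost everywhere. An irrational number $\alpha$ is *Liouville* if there is a sequence of integer pairs $(p,q)$, with $q\to\infty$, along which

$$q^k\,|q\alpha-p|\to0\qquad\text{for every }k. \tag{1}$$

Let $G=\mathrm{Diff}^\infty(M,\mu)$. More generally, $G$ may be any subgroup containing the time-one maps of all divergence-free vector fields compactly supported in the interior of $M$. Put

$$\mathcal A_\alpha=\overline{\{HS_\alpha H^{-1}:H\in G\}}.$$

**Theorem** (Fayad–Saprykina [FS, Theorem 1.1]). *If $\alpha$ is Liouville, then the weakly mixing maps contain a dense $G_\delta$ subset of $\mathcal A_\alpha$.*

### Previous proofs

Anosov and Katok [AK] proved the analogous statement with $\alpha$ allowed to vary. Fayad and Saprykina reached every Liouville $\alpha$. Their proof has four parts:

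- a global reduction to $\mathbb T\times\mathbb D^{m-1}$, quoted from [FK];
- a criterion for weak mixing based on partial partitions and quantitative equidistribution under large shears;
- conjugacies built by Moser's deformation argument;
- an induction controlling the derivatives of the accumulated conjugacies and a sequence of mixing times.

They write out the construction for $m=2$. Gunesch and Kunde [GK] give the details in every dimension and also obtain an invariant measurable Riemannian metric. Kunde [Ku] obtains finer spectral properties. All the earlier proofs that I know use explicit partitions and inductive estimates.

### What is new

The proof below needs none of the four parts just listed. Its new ingredient is a local inequality, Lemma 2, whose constant depends neither on the function nor on the size of the allowed perturbations. Because of this uniformity, we never have to construct a map that mixes even approximately, or to estimate a global conjugacy. Beyond elementary analysis, we use only Baire's theorem and the textbook facts on group actions stated in Section 2. The argument is local, so it also gives a Hamiltonian version (Section 4).

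Three ideas are borrowed. Baire's theorem was applied to closures of conjugates in [AK] and [FH]; see also [FK, §2.4]. Rescaling a fixed map so that (1) absorbs the growth of its derivatives, as in Lemma 1, is the idea of [FS, §5]. Perturbing at a continuity point of a semicontinuous function is a standard device in generic dynamics; see, for example, [Bo].

## 2. Coordinates near a free orbit

The kernel of the action is finite, say of order $d$. Replacing $S_t$ by $S_{t/d}$ and $\alpha$ by the Liouville number $d\alpha$, we may assume that the action is effective.

We use two facts about a smooth action of a compact Lie group on a connected manifold [Br, Theorem IV.3.1 and §VI.2]. The principal orbits form an open dense set with connected quotient, and the components of the fixed set are submanifolds.

For an effective circle action, the principal orbits are the free ones. Hence the set $M_0$ of interior points with free orbit is **open, dense and connected**. It also has **full measure**. Indeed, its complement in the interior is the union of the fixed sets of the maps $S_{1/k}$, $k\ge2$, whose components are submanifolds with empty interior. For the standard actions on the disc, annulus and torus, all this is obvious.

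Let $B_r\subset\mathbb R^{m-1}$ be the open ball of radius $r$ about $0$. A *tube* is an open subset of $M_0$ with coordinates $z=(\theta,x)\in\mathbb T\times B_{4r}$ in which

$$S_t(\theta,x)=(\theta+t,x),\qquad \mu=d\theta\,dx .$$

Its *core* is $U=\mathbb T\times B_r$.

Every point of $M_0$ lies in a core. To see this, take a small disc centred at the point and transverse to its orbit, with coordinates $y$. Then $(\theta,y)\mapsto S_\theta(y)$ parametrizes a neighbourhood of the orbit, and by invariance $\mu=\rho(y)\,d\theta\,dy$ with $\rho>0$. Now replace $y_1$ by $\int_0^{y_1}\rho(s,y_2,\dots,y_{m-1})\,ds$ and restrict to a small ball.

## 3. The proof

### Small perturbations of $S_\alpha$

Let $X$ be a divergence-free vector field compactly supported in a tube. Let $h$ be the time-one map of its lift to $\mathbb R\times B_{4r}$. For an integer $q\ge1$ put

$$D_q(\theta,x)=(q\theta,x),\qquad h_q=D_q^{-1}hD_q .$$

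Since $h$ commutes with $S_1$, the map $h_q$ commutes with $S_{1/q}$. It therefore descends to the tube, and we extend it to $M$ by the identity. It is the time-one map of the divergence-free field $D_q^*X$, so $h_q\in G$.

**Lemma 1.** *Along the sequence in (1), $h_qS_\alpha h_q^{-1}\to S_\alpha$ in the $C^\infty$ topology.*

*Proof.* On $\mathbb R\times B_{4r}$ write $hS_\tau h^{-1}=S_\tau+e_\tau$. The function $e_\tau(\theta,x)$ is smooth in $(\tau,\theta,x)$ and periodic in $\theta$. It vanishes when $\tau=0$, and also when $x$ is outside a fixed compact set. Hence $\|e_\tau\|_{C^k}\le C_k|\tau|$ for $|\tau|\le1$.

Take $\tau=q\alpha-p$. Since $h_q$ commutes with $S_{p/q}$,

$$h_qS_\alpha h_q^{-1}=S_{p/q}\,D_q^{-1}\,(hS_\tau h^{-1})\,D_q=S_\alpha+D_q^{-1}\circ e_\tau\circ D_q .$$

The last term has $C^k$ norm at most $C_k\,q^k|q\alpha-p|$, which tends to $0$. Outside a fixed compact subset of the tube, $h_qS_\alpha h_q^{-1}=S_\alpha$. $\square$

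### Stable approximate eigenfunctions are almost constant on cores

Write $\|\cdot\|$ for the norm of $L^1=L^1(M,\mu;\mathbb C)$. For $\varphi\in L^1$ and $g\in\mathcal A_\alpha$ define

$$\delta(\varphi,g)=\sup_{n\in\mathbb Z}\ \min_{|\lambda|=1}\ \|\varphi\circ g^n-\lambda\varphi\| .$$

This vanishes when $\varphi$ is an eigenfunction of $g$. Directly from the definition, for $\psi\in L^1$ and $H\in G$,

$$|\delta(\varphi,g)-\delta(\psi,g)|\le2\|\varphi-\psi\|,\qquad \delta(\varphi\circ H,g)=\delta(\varphi,HgH^{-1}). \tag{2}$$

The map $g\mapsto\varphi\circ g\in L^1$ is continuous on $\mathrm{Diff}^\infty(M,\mu)$. This is clear for bounded continuous $\varphi$ and follows in general by density. Thus $\delta(\varphi,\cdot)$ is a supremum of continuous functions, and its sublevel sets are closed.

**Lemma 2.** *Suppose that $\delta(\varphi,g)\le\varepsilon$ for all $g$ in some neighbourhood of $S_\alpha$ in $\mathcal A_\alpha$. Then, for every core $U$,*

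$$\int_U\!\int_U|\varphi(z')-\varphi(z)|\,dz'\,dz\le12\,\varepsilon .$$

*Proof.* It suffices to show that

$$\int_U|\varphi(z+v)-\varphi(z)|\,dz\le12\,\varepsilon \tag{3}$$

for every $v=(v_0,w)\in[0,1)\times B_{2r}$ with $w\ne0$. Indeed, these $v$ form a set of measure at most $1$. Since $m\ge2$, almost every pair $(z,z')\in U\times U$ has $z'=z+v$ for such a $v$. So integrating (3) over $v$ gives the lemma.

The change of coordinates

$$(\theta,x)\mapsto\bigl(\theta-v_0\langle x,w\rangle/|w|^2,\ x\bigr) \tag{4}$$

preserves the tube, its core, the measure and the action. It turns translation by $v$ into translation by $(0,w)$. We may therefore assume that $v=(0,w)$.

Choose $\chi\in C_c^\infty(B_{4r})$ equal to $1$ on $B_{3r}$. Choose a smooth $a:\mathbb T\to\mathbb R$ with $a=0$ on $[0,\frac12]$ and $a'=1$ on $[\frac23,\frac56]$. The vector field

$$X(\theta,x)=\bigl(-a(\theta)\,\langle\nabla\chi(x),w\rangle,\ \ a'(\theta)\,\chi(x)\,w\bigr)$$

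is divergence-free and equals $a'(\theta)v$ on $\mathbb T\times B_{3r}$. So the associated maps $h_q$ satisfy, for $z=(\theta,x)\in U$,

$$h_q(z)=\begin{cases}z&\text{if }q\theta\in[0,\frac12]\pmod 1,\\[2pt] z+v&\text{if }q\theta\in[\frac23,\frac56]\pmod 1.\end{cases} \tag{5}$$

For large $q$ in the sequence (1), Lemma 1 and (2) give $\delta(\varphi\circ h_q,S_\alpha)\le\varepsilon$. The multiples of $\alpha$ are dense in $\mathbb T$, so they approximate $1/(3q)$. By continuity there is $\lambda_q$ with $|\lambda_q|=1$ and

$$\|\varphi\circ h_q\circ S_{1/(3q)}-\lambda_q\,\varphi\circ h_q\|\le\varepsilon . \tag{6}$$

For $k=0,1$ let

$$E_q^k=\{(\theta,x)\in U:\ q\theta\in[\tfrac k3,\tfrac k3+\tfrac16]\pmod 1\}.$$

By (5), on $E_q^k$ we have $h_q(z)=z$ and $h_q(S_{1/(3q)}z)=S_{1/(3q)}z+kv$. Restricting (6) to this set gives

$$\int_{E_q^k}\bigl|\varphi(S_{1/(3q)}z+kv)-\lambda_q\varphi(z)\bigr|\,dz\le\varepsilon .$$

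Let $q\to\infty$ along a subsequence on which $\lambda_q$ converges to some $\lambda$. The integrand converges in $L^1(U)$ to $|\varphi(z+kv)-\lambda\varphi(z)|$. Moreover $\int_{E_q^k}F\to\frac16\int_UF$ for every $F\in L^1(U)$, by Riemann sums for $F\in C_c(U)$ and then by density. Hence

$$\int_U|\varphi(z+kv)-\lambda\varphi(z)|\,dz\le6\,\varepsilon\qquad(k=0,1).$$

The same $\lambda$ occurs in both inequalities, so the triangle inequality gives (3). $\square$

### Proof of the Theorem

Fix a countable dense set $\Phi\subset L^1$. The sets

$$C(\varphi,j)=\{g\in\mathcal A_\alpha:\ \delta(\varphi,g)\le1/j\}\qquad(\varphi\in\Phi,\ j\ge1)$$

are closed, so their boundaries in $\mathcal A_\alpha$ are closed and nowhere dense. By Baire's theorem, the maps lying on none of these boundaries form a dense $G_\delta$. We show that every such map $f$ is weakly mixing.

Let $\psi\circ f=\lambda\psi$ with $\psi\ne0$. Then $|\lambda|=1$, because $|\psi|$ and $|\lambda||\psi|$ have the same distribution. Replacing $\psi$ by $\psi/(1+|\psi|)$, which is constant only if $\psi$ is, we may assume that $\psi\in L^1$.

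For each $j$ choose $\varphi_j\in\Phi$ with $\|\varphi_j-\psi\|\le1/(2j)$. By (2), $f$ lies in $C(\varphi_j,j)$, and hence in its interior. This nonempty open set contains a conjugate $H_jS_\alpha H_j^{-1}$ with $H_j\in G$. Put $\psi_j=\psi\circ H_j$. For all $g$ close enough to $S_\alpha$ we have $H_jgH_j^{-1}\in C(\varphi_j,j)$, and so by (2)

$$\delta(\psi_j,g)=\delta(\psi,H_jgH_j^{-1})\le2/j .$$

Let $c_j(U)$ be the mean of $\psi_j$ over a core $U$. Lemma 2 gives

$$\int_U|\psi_j-c_j(U)|\,d\mu\le\frac{24}{j\,\mu(U)}\xrightarrow[j\to\infty]{}0 . \tag{7}$$

If two cores $U$ and $V$ meet, restricting (7) to the open set $U\cap V$ shows that $c_j(U)-c_j(V)\to0$. Since $M_0$ is connected, any two cores are joined by a finite chain of overlapping cores. So if we fix a core $U_0$ and put $c_j=c_j(U_0)$, then $\psi_j-c_j\to0$ in $L^1(U)$ for every core $U$.

Countably many cores cover $M_0$, which has full measure. Hence $\psi_j-c_j\to0$ in measure on $M$. But $\psi_j-c_j=(\psi-c_j)\circ H_j$, and $H_j$ preserves $\mu$. Thus the constants $c_j$ converge to $\psi$ in measure, and $\psi$ is constant. $\blacksquare$

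## 4. Two complements

### Boundary values

Let $G$ consist of the volume-preserving diffeomorphisms equal to the identity near $\partial M$. Then every element of $\mathcal A_\alpha$ agrees with $S_\alpha$ on $\partial M$, together with all derivatives. So for every Liouville $\alpha$, the disc and the annulus carry weakly mixing area-preserving diffeomorphisms that are arbitrarily $C^\infty$-close to $S_\alpha$ and equal to $S_\alpha$ on the boundary.

This is the Liouville half of the dichotomy in [FS, Corollary 1.4]; the Diophantine half is a theorem of Herman. The separate real-analytic construction on $\mathbb T^2$ in [FS] is not treated here.

### Hamiltonian actions

The conjugation method has also been used in symplectic dynamics. For instance, Le Roux and Seyfaddini [LS] construct ergodic Hamiltonian pseudo-rotations of toric manifolds. Our proof gives the following statement, for which I know no reference.

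**Proposition.** *Let $(M,\omega)$ be a closed connected symplectic manifold with a nontrivial Hamiltonian circle action, and let $\mu$ be the normalized symplectic volume. Then the Theorem holds with $G=\mathrm{Ham}(M,\omega)$.*

*Proof.* We only need to make the maps $h_q$ in Lemma 2 Hamiltonian. A free orbit has a neighbourhood equivariantly symplectomorphic to a neighbourhood of $\mathbb T\times\{0\}$ in $T^*\mathbb T\times\mathbb R^{m-2}$ [GS]. So, after rescaling $x$, we may use only tubes in which $\omega$ has constant coefficients.

It suffices to prove (3) when $s=\omega(v,\partial_\theta)\ne0$, since this excludes a null set of $v$. Write $\omega(v,\cdot)=s\,d(\theta+L(x))$ with $L$ linear, and use $(\theta+L(x),x)$ in place of (4). In the new coordinates $\omega(v,\cdot)=s\,d\theta$, and $v=(0,w)$ because $\omega(v,v)=0$.

Define Hamiltonian vector fields by $\omega(X_F,\cdot)=dF$. Let $h_q$ be the time-one map of the Hamiltonian $\frac sq\,a(q\theta)\chi(x)$. Then $h_q=D_q^{-1}hD_q$, where $h$ is now the time-one map of

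$$a'(\theta)\chi(x)\,v+\tfrac sq\,a(\theta)\,D_qX_\chi(x).$$

This field equals $a'(\theta)v$ on $\mathbb T\times B_{3r}$, so (5) holds. It depends on $q$, but it is supported in a fixed compact set and bounded in each $C^k$ uniformly in $q$. Hence $h$ and $h^{-1}$ have uniformly bounded derivatives of each order, and the constants $C_k$ in Lemma 1 can be taken independent of $q$. The rest of the proof is unchanged. $\square$

## References

[AK] D. V. Anosov and A. B. Katok, *New examples in smooth ergodic theory. Ergodic diffeomorphisms*, Trans. Moscow Math. Soc. 23 (1970), 1–35.

[Bo] J. Bochi, *Genericity of zero Lyapunov exponents*, Ergodic Theory Dynam. Systems 22 (2002), 1667–1696.

[Br] G. E. Bredon, *Introduction to Compact Transformation Groups*, Academic Press, 1972.

[FH] A. Fathi and M. Herman, *Existence de difféomorphismes minimaux*, Astérisque 49 (1977), 37–59.

[FK] B. Fayad and A. Katok, *Constructions in elliptic dynamics*, Ergodic Theory Dynam. Systems 24 (2004), 1477–1520.

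[FS] B. Fayad and M. Saprykina, *Weak mixing disc and annulus diffeomorphisms with arbitrary Liouville rotation number on the boundary*, Ann. Sci. École Norm. Sup. (4) 38 (2005), 339–364; arXiv:math/0502067.

[GK] R. Gunesch and P. Kunde, *Weakly mixing diffeomorphisms preserving a measurable Riemannian metric are dense in $\mathcal A_\alpha(M)$ for arbitrary Liouvillean number $\alpha$*, arXiv:1512.00075.

[GS] V. Guillemin and S. Sternberg, *A normal form for the moment map*, in Differential Geometric Methods in Mathematical Physics (Jerusalem, 1982), Reidel, 1984, 161–175.

[Ku] P. Kunde, *Spectral disjointness of powers of diffeomorphisms with arbitrary Liouvillean rotation behavior*, preprint, Universität Hamburg, 2017.

[LS] F. Le Roux and S. Seyfaddini, *The Anosov–Katok method and pseudo-rotations in symplectic dynamics*, arXiv:2010.06237.
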